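\documentclass[10pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[mathscr]{euscript}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}{Corollary}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Remark}{Remark}[section]
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\K{\mathscr{K}}
\def\B{\mathcal{B}}
\def\R{\mathcal{R}}
\def\ii{{\rm i}}
\def\fd{\hfill$\square$}
\DeclareMathOperator*{\res}{res}
\begin{document}
\title{\emph{A short proof of Rejeb's formula for the genus one WDVV prepotential}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\mathcal{H}_1(n_0,\dots,n_m)$ be the Hurwitz space of elliptic functions $\lambda$ whose poles have orders $n_0+1,\dots,n_m+1$, with the Frobenius structure that Dubrovin attached to the differential $\phi=dz$. Rejeb expressed its prepotential, for all $m$ and all $n_j$, through Bell polynomials, Eisenstein series and Weierstrass functions. We give a short and self-contained proof of this formula. One residue computation and Euler's identity reduce the prepotential to the first Laurent coefficients of the single function $\int\lambda\,dz$, and these are found by Taylor's formula.

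\bigskip\noindent MSC (2020) primary: 53D45; secondary: 33E05, 35C05.
\end{abstract}

\tableofcontents

\section{Introduction}
This paper concerns a family of elliptic solutions $F(t^1,\dots,t^N)$ of the WDVV equations \cite{DVV, Witten}
\begin{equation}\label{WDVV}
F_{p}F_1^{-1}F_{q}=F_{q}F_1^{-1}F_{p}, \quad\quad p,q=1,\dots,N.
\end{equation}
Here $F_p$ is the matrix of second derivatives of $\partial F/\partial t^p$, and $F_1$ must be constant and invertible. Dubrovin \cite{Dubrovin92, Dubrovin2D} showed that a Hurwitz space with a chosen primary differential is a Frobenius manifold, whose prepotential therefore solves (\ref{WDVV}). We deal with the genus one spaces $\mathcal{H}_1(n_0,\dots,n_m)$ and the holomorphic differential $\phi=dz$.

The corresponding prepotential $\mathbf{F}_{\phi}$ was computed for $\mathcal{H}_1(1)$ in \cite{Dubrovin2D}, for $\mathcal{H}_1(n)$ with small $n$ in \cite{Bertola}, for $\mathcal{H}_1(0,0)$ in \cite{CS}, and for any number of simple poles in \cite{Rejeb23}; see \cite{PS} for related results in genus zero. The general formula is the main theorem of Rejeb's paper \cite{Rejeb24} (Theorem 4.1 there), and we know of no other proof of it. That proof starts from a theorem of \cite{Rejeb23}, which rests on Rauch's variational formulas and writes the prepotential as a combination of its \emph{second} derivatives. These are then evaluated case by case. One needs the Abelian differentials of the second and third kind, their expansions at each pole, the principal value integrals computed in \cite{Rejeb23}, and recurrence relations for Bell polynomials to resum the outcome.

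Our proof uses \emph{first} derivatives and needs none of these tools. Put $\nu_j=n_j+1$. At the $j$-th pole, let $x_r(j)$ and $S_r(j)$ be the coefficients of $\lambda^{-r/\nu_j}$ in $z$ and in $S=\int\lambda\,dz$, and let $u,\widehat{u}$ be the periods of $\lambda\,dz$. We show that
\begin{equation}\label{short}
F=\frac{u\widehat{u}}{4\ii\pi}+\frac12\sum_{j=0}^m\sum_{\alpha=0}^{n_j}\frac{\nu_j(\nu_j-\alpha)}{\nu_j+\alpha}\,x_{\nu_j-\alpha}(j)\,S_{\alpha}(j)
\end{equation}
is a prepotential. When $S$ is written through the Weierstrass sigma function, (\ref{short}) turns term by term into Rejeb's formula. Besides the definition of the Hurwitz space, we use only the residue theorem and textbook properties of Weierstrass functions. The flatness of the coordinates and the existence of a prepotential are obtained along the way.

Several of the ideas are borrowed. It is a principle of Krichever \cite{Krichever} that the gradient of a prepotential can be read from the expansion of an Abelian integral, which should be differentiated at fixed $\lambda$. Formula (\ref{short}) is a weighted relative of his formula for the Whitham tau-function and of the bilinear formula in Lecture 5 of \cite{Dubrovin2D}, and integration around the cut surface is a standard tool of that theory. The use of the Euler weights to discard the least accessible terms is taken from \cite{Rejeb23, Rejeb24}. The function $H$ in (\ref{H}) also occurs in the theory of open WDVV equations \cite{Alcolado, Almeida, Ma}. What we add is a direct verification of (\ref{short}), and the observation that its expansion is the formula of \cite{Rejeb24}.

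\medskip

The plan is the following. Section 2 fixes the notation. In Section 3 we write down $S$ and expand it at the poles. Section 4 contains the residue computation, the main theorem and some examples.

\section{Preliminaries}
\subsection{Bell polynomials}
If $f$ is the sum of a Laurent series in $w$ and a constant multiple of $\log w$, we write $[w^{\alpha}]f$ for the coefficient of $w^{\alpha}$ in the series. Let $y=\sum_{r\geq1}x_rw^r$ with $x_1\neq0$. The partial ordinary Bell polynomials are
$$
\B_{n,k}=\B_{n,k}(x_1,\dots,x_{n-k+1}):=[w^n]\,y^k .
$$
In particular $\B_{n,1}=x_n$, $\B_{n,n}=x_1^n$, and $\B_{n,k}=0$ for $n<k$. As in \cite{Rejeb24}, for $\alpha,\mu,k\geq 1$ we put
\begin{equation}\label{L-R}
\mathbf{L}_{\alpha}[f]:=\sum_{\ell=1}^{\alpha}\frac{\B_{\alpha,\ell}}{\ell!}f^{(\ell)},\quad\quad
\R_{\mu,k}:=\sum_{\ell=0}^{\mu-1}\frac{1}{\ell+1}\binom{-k}{\ell}x_1^{-k-\ell}\,\B_{\mu,\ell+1}(x_2,\dots,x_{\mu-\ell+1}).
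\end{equation}
Let $I_1(y)=\log y$ and $I_k(y)=y^{1-k}/(1-k)$ for $k\geq2$, so that $I_k'(y)=y^{-k}$.

\begin{Lemma}\label{Taylor} If $\alpha,k\geq1$ and $f$ is holomorphic at $s$, then
$$
[w^{\alpha}]\,f(s+y)=\mathbf{L}_{\alpha}[f](s),\quad\quad [w^{\alpha}]\,I_k(y)=\R_{\alpha+k-1,k}.
$$
\end{Lemma}
\emph{Proof:} The first equality is Taylor's formula for $f$ at $s$. Since $y/w=x_1+(x_2w+x_3w^2+\cdots)$, Taylor's formula for $I_k$ at $x_1$ gives $I_k(y/w)=I_k(x_1)+\sum_{\mu\geq1}\R_{\mu,k}w^{\mu}$. The second equality follows, because $I_k(y)=w^{1-k}I_k(y/w)+\delta_{k,1}\log w$.
\fd

\subsection{Weierstrass functions and Eisenstein series}
Let $\sigma$ and $\zeta$ be the Weierstrass functions of the lattice $\Z+\tau\Z$, $\Im\tau>0$, and put $\K=\log\sigma$, so that $\K'=\zeta$. Let $G_r=G_r(\tau)$ be the non-normalized Eisenstein series, with $G_r=0$ for odd $r$ and $G_2=2\zeta(1/2)$. We need the following classical facts \cite{Akhiezer}: $\sigma$ is odd, and
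\begin{align}
&\K(y)=\log y-\sum_{r\geq4}\frac{G_r}{r}y^r\quad\quad\text{near } y=0,\label{K-series}\\
&\zeta(z+1)=\zeta(z)+G_2,\quad\quad \zeta(z+\tau)=\zeta(z)+\tau G_2-2\ii\pi.\label{zeta-periods}
\end{align}
Let $\Pi$ be a period parallelogram with sides $a=[o,o+1]$ and $b=[o,o+\tau]$. For a meromorphic function $f$ on $\C$ without poles on $\partial\Pi$, the residue theorem reads
\begin{equation}\label{residue}
2\ii\pi\sum_{\Pi}\res f\,dz=\int_b\big(f(z+1)-f(z)\big)dz-\int_a\big(f(z+\tau)-f(z)\big)dz.
\end{equation}

\subsection{The Frobenius structure induced by the holomorphic differential}
Put $\nu_j=n_j+1$ and $N=2+2m+\sum_{j=0}^m n_j$, where $\sum_j\nu_j\geq2$. A point of $\mathcal{H}_1(n_0,\dots,n_m)$ is represented by a meromorphic function $\lambda(z)$ on $\C/(\Z+\tau\Z)$ with poles $\infty^0,\dots,\infty^m$ of orders $\nu_0,\dots,\nu_m$, and with $N$ simple critical points $z_1,\dots,z_N$ whose critical values $\lambda_k=\lambda(z_k)$ are distinct. The $\lambda_k$ are local coordinates. The Frobenius structure attached to $\phi=dz$ has product $\partial_{\lambda_k}\circ\partial_{\lambda_l}=\delta_{kl}\partial_{\lambda_k}$, unit $e=\sum_k\partial_{\lambda_k}$ and Euler field $E=\sum_k\lambda_k\partial_{\lambda_k}$. Its metric $\eta$ and its tensor $\mathbf{c}(X,Y,Z)=\eta(X\circ Y,Z)$ are
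\begin{equation}\label{eta-c}
\eta=\sum_{k=1}^N\Big(\res_{z_k}\frac{\phi^2}{d\lambda}\Big)(d\lambda_k)^2=\sum_{k=1}^N\frac{(d\lambda_k)^2}{\lambda''(z_k)},\quad\quad
\mathbf{c}=\sum_{k=1}^N\frac{(d\lambda_k)^3}{\lambda''(z_k)}.
\end{equation}
A \emph{prepotential} is a function whose third derivatives in flat coordinates of $\eta$ are the components of $\mathbf{c}$. It is determined up to a polynomial of degree at most two.

All our statements are local on the Hurwitz space. We place $\infty^0$ at $z=0$ and take $\Pi\ni0$ with no pole or critical point on its boundary. Let $s^0=0,s^1,\dots,s^m$ be the poles in $\Pi$. Near $s^j$ fix a local parameter $w=w_j$ such that $\lambda=w^{-\nu_j}$, and write
\begin{equation}\label{z-series}
z=\sum_{r\geq0}x_r(j)w^r,\quad\quad x_0(j)=s^j,\quad x_1(j)\neq0.
\end{equation}
We denote by $\B_{n,k}(j)$, $\R_{\mu,k}(j)$ and $\mathbf{L}_{j,\alpha}$ the objects of Section 2.1 for the series $y=z-s^j$. When only one pole is involved, its index is often omitted. Put
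$$
u=\int_a\lambda\,dz,\quad\quad \widehat{u}=\int_b\lambda\,dz,\quad\quad v_j=\res_{s^j}\lambda\,dz=\nu_jx_{\nu_j}(j),
$$
and let $t=(t^1,\dots,t^N)$ be the list
\begin{equation}\label{t}
u,\quad\tau,\quad\quad s^j,\ x_{\nu_j}(j)\quad(1\leq j\leq m),\quad\quad x_{\alpha}(j)\quad(0\leq j\leq m,\ 1\leq\alpha\leq n_j).
\end{equation}
Since $s^0=0$ and $\sum_{j=0}^mv_j=0$, \emph{every $x_r(j)$ with $0\leq r\leq\nu_j$ is a linear function of $t$}.

The flow of $E$ multiplies $\lambda$ by $e^{\epsilon}$, and hence $w_j$ by $e^{-\epsilon/\nu_j}$. Therefore
\begin{equation}\label{weights}
Eu=u,\quad\quad E\tau=0,\quad\quad Ex_r(j)=\frac{r}{\nu_j}x_r(j),\quad\quad {\rm Lie}_E\,\mathbf{c}=2\mathbf{c}.
\end{equation}

\section{The primitive of the superpotential and its Laurent series}
\subsection{The primitive in terms of Weierstrass functions}
We shall use the abbreviations
\begin{equation}\label{AB}
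A=\sum_{j=1}^mv_js^j,\quad\quad B=\sum_{j=0}^m\sum_{\alpha=1}^{n_j}(\nu_j-\alpha)x_{\alpha}(j)x_{\nu_j-\alpha}(j),\quad\quad \kappa=u+G_2(A+B).
\end{equation}
The next statement is the classical decomposition of an elliptic function into simple elements, with the coefficients found in \cite{Rejeb24}.

\begin{Prop}\label{primitive} We have
\begin{equation}\label{u-hat}
\widehat{u}=\tau u+2\ii\pi(A+B),
\end{equation}
and a primitive of $\lambda$ is given by
\begin{equation}\label{S}
S=\kappa z+\sum_{j=0}^m\Phi_j,\quad\quad \Phi_j(z)=-\nu_j\sum_{k=1}^{\nu_j}\frac{(-1)^k}{k!}\B_{\nu_j,k}(j)\,\K^{(k-1)}(z-s^j).
\end{equation}
\end{Prop}
\emph{Proof:} By (\ref{z-series}), the residue of $z\lambda\,dz$ at a pole is $\sum_{\alpha=0}^{n}(\nu-\alpha)x_{\alpha}x_{\nu-\alpha}$. So (\ref{u-hat}) is (\ref{residue}) for $f=z\lambda$.

The principal part of $\lambda$ at a pole is $\sum_{k=1}^{\nu}p_ky^{-k}$, where
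\begin{equation}\label{pk}
p_k=\res\lambda\,y^{k-1}dy=\frac1k\res w^{-\nu}d(y^k)=\frac{\nu}{k}\B_{\nu,k}.
\end{equation}
Hence, for generic $z\in\Pi$, the function $\xi\mapsto\lambda(\xi)\zeta(z-\xi)$ has residue $\Phi_j'(z)$ at $\xi=s^j$ and residue $-\lambda(z)$ at $\xi=z$. By (\ref{zeta-periods}) and (\ref{u-hat}), the right side of (\ref{residue}) for this function is $-G_2\widehat{u}+(\tau G_2-2\ii\pi)u=-2\ii\pi\kappa$. Thus $\lambda=\kappa+\sum_j\Phi_j'$.
\fd

\medskip

Formula (\ref{S}) expresses $\lambda=S'$, and so its $N$ critical values, holomorphically in terms of the $N$ functions $t$. Hence $t$ is a system of local coordinates. In these coordinates $\partial_u\lambda=1$, which means that $e=\partial_u$. Note also that two branches of $S$ differ by an integer combination of the $2\ii\pi v_j$, which is a linear function of $t$.

\subsection{Expansions at the poles}
Put $S_{\alpha}(j):=[w_j^{\alpha}]S$. Integrating $dS=w^{-\nu}dz$ term by term, we get
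\begin{equation}\label{S-series}
S=v\log w+S_0+\sum_{r\geq1,\ r\neq\nu}\frac{r}{r-\nu}x_rw^{r-\nu},\quad\quad\text{so}\quad\quad S_{\alpha}=\frac{\nu+\alpha}{\alpha}x_{\nu+\alpha}\quad(\alpha\geq1).
\end{equation}
The same coefficients can also be read from (\ref{S}).

\begin{Prop}\label{coefficients} For $\alpha\geq1$,
\begin{equation}\label{S-alpha}
\begin{split}
S_{\alpha}(i)&=\kappa x_{\alpha}(i)-\sum_{j\neq i}\nu_j\sum_{k=1}^{\nu_j}\frac{(-1)^k}{k!}\B_{\nu_j,k}(j)\,\mathbf{L}_{i,\alpha}\big[\K^{(k-1)}\big](s^i-s^j)\\
&\quad+\sum_{k=1}^{\nu_i}\frac{\nu_i}{k}\B_{\nu_i,k}(i)\bigg\{\R_{\alpha+k-1,k}(i)
+(-1)^k\sum_{\substack{1\leq\ell\leq\alpha\\ k+\ell\geq5}}\binom{k+\ell-1}{\ell}\B_{\alpha,\ell}(i)\frac{G_{k+\ell-1}}{k+\ell-1}\bigg\}.
\end{split}
\end{equation}
Moreover, up to an integer combination of the $\ii\pi v_j$,
\begin{equation}\label{S-zero}
\begin{split}
S_0(i)&=\kappa s^i+\sum_{j\neq i}\nu_j\sum_{k=1}^{\nu_j}\frac{1}{k!}\B_{\nu_j,k}(j)\,\K^{(k-1)}(s^j-s^i)\\
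&\quad+v_i\log x_1(i)+\sum_{\alpha=1}^{n_i}(\nu_i-\alpha)x_{\nu_i-\alpha}(i)\R_{\alpha,1}(i)
-\sum_{\ell=4}^{n_i}\frac{\nu_i}{\ell(\ell+1)}\B_{\nu_i,\ell+1}(i)G_{\ell}.
\end{split}
\end{equation}
\end{Prop}
\emph{Proof:} The first line of each formula is the contribution of $\kappa z+\sum_{j\neq i}\Phi_j$, which is holomorphic at $s^i$. For (\ref{S-alpha}) we have applied Lemma \ref{Taylor}. For (\ref{S-zero}) we have put $z=s^i$ and used that $\sigma$ is odd.

The second lines come from $\Phi_i$. By (\ref{K-series}) and (\ref{pk}), with $y=z-s^i$,
\begin{equation}\label{Phi-local}
\Phi_i=\sum_{k=1}^{\nu}p_k\bigg\{I_k(y)+(-1)^k\sum_{\substack{\ell\geq0\\ k+\ell\geq5}}\binom{k+\ell-1}{\ell}\frac{G_{k+\ell-1}}{k+\ell-1}y^{\ell}\bigg\},
\end{equation}
and Lemma \ref{Taylor} gives (\ref{S-alpha}). In $[w^0]\Phi_i$, the term $p_1I_1(y)$ contributes $v\log x_1$. The terms with $\ell=0$ contribute the last sum of (\ref{S-zero}), since $G_{k-1}=0$ for even $k$.

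There remains $T=\sum_{k\geq2}p_kI_k(y)$. It contains only negative powers of $y$, so $\res T\,dy/y=0$. Let $g=\log\big(y/(x_1w)\big)=\sum_{\alpha\geq1}\R_{\alpha,1}w^{\alpha}$. Then $g$ vanishes at the pole, where $\lambda\,dz-dT$ has at most a simple pole. Consequently
$$
[w^0]T=\res T\frac{dw}{w}=-\res T\,dg=\res g\,dT=\res g\lambda\,dz=\sum_{\alpha=1}^{n}(\nu-\alpha)x_{\nu-\alpha}\R_{\alpha,1}.
$$
\fd

\medskip

The functions $\R_{\alpha+k-1,k}$ involve coefficients $x_r$ with $r>\nu$, which are not among the coordinates. These are computed from $t$ by the following recursion of \cite{Rejeb24}.

\begin{Cor}\label{recursion} At the pole $s^i$, for every $\alpha\geq1$,
\begin{equation}\label{x-rec}
\begin{split}
x_{\nu+\alpha}&=\frac{\alpha}{\nu}\sum_{k=1}^{n+\alpha-1}\frac{1}{k+1}\binom{-\nu}{k}x_1^{-k}\B_{n+\alpha,k+1}(x_2,\dots,x_{\nu+\alpha-k})\\
&\quad+\alpha\sum_{k=1}^{n}\frac1k\B_{\nu,k}\R_{\alpha+k-1,k}+\frac{\alpha}{\nu}\sum_{\ell=0}^{\alpha-1}\frac{\mathbf{f}_{\ell}}{\ell+1}\B_{\alpha,\ell+1},
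\end{split}
\end{equation}
where
$$
\mathbf{f}_{\ell}=\delta_{\ell,0}\,\kappa+\frac{1}{\ell!}\sum_{j\neq i}\Phi_j^{(\ell+1)}(s^i)
+\nu\sum_{\substack{1\leq k\leq\nu\\ k+\ell\geq4}}\frac{(-1)^k}{k+\ell}\binom{k+\ell}{\ell}\B_{\nu,k}G_{k+\ell}.
$$
\end{Cor}
\emph{Proof:} By (\ref{S}) and (\ref{Phi-local}), $S=\sum_kp_kI_k(y)+{\rm const}+\sum_{\ell\geq0}\mathbf{f}_{\ell}\,y^{\ell+1}/(\ell+1)$. Thus (\ref{S-series}) and Lemma \ref{Taylor} give
$$
\frac{\nu+\alpha}{\alpha}x_{\nu+\alpha}=\sum_{k=1}^{\nu}p_k\R_{\alpha+k-1,k}+\sum_{\ell=0}^{\alpha-1}\frac{\mathbf{f}_{\ell}}{\ell+1}\B_{\alpha,\ell+1}.
$$
Expand the term $k=\nu$ by (\ref{L-R}). As $p_{\nu}=x_1^{\nu}$, its first summand is $x_{\nu+\alpha}$. Moving this summand to the left side gives (\ref{x-rec}).
\fd

\section{WDVV prepotential induced by the holomorphic differential}
\subsection{The main result}
Let $X,Y,Z$ be vector fields with constant coefficients in the coordinates $t$. They act on functions of $(z,t)$ with $z$ held fixed. The proof rests on the following identity.

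\begin{Prop}\label{key} We have $\mathbf{c}(X,Y,Z)=XYh_Z$, where
\begin{equation}\label{h}
h_Z=\frac{Zu}{2\ii\pi}\,\widehat{u}+\frac{Z\tau}{4\ii\pi}\int_a\lambda^2dz
+\sum_{j=0}^m\sum_{\alpha=0}^{\nu_j}\frac{\nu_j^2}{\nu_j+\alpha}\big(Zx_{\nu_j-\alpha}(j)\big)S_{\alpha}(j).
\end{equation}
\end{Prop}
\emph{Proof:} Let $D_X=X-(X\lambda/\lambda')\partial_z$ be differentiation along $X$ with $\lambda$ held fixed, and put $P=S-\lambda z$. Since $S'=\lambda$, we have $D_YP=YS$, and so
\begin{equation}\label{H}
H:=D_XD_YP=XYS-\frac{(X\lambda)(Y\lambda)}{\lambda'}.
\end{equation}
The branches of $S$ differ by linear functions of $t$, so $H$ is single-valued in $z\in\C$. We apply (\ref{residue}) to $f=H\cdot Z\lambda$, whose only singularities are the critical points and the poles of $\lambda$.

\medskip

\noindent\textbf{Critical points.} As $\lambda'(z_k)=0$, we have $(X\lambda)(z_k)=X\lambda_k$. By (\ref{H}) and (\ref{eta-c}), the residues of $f\,dz$ at the critical points add up to $-\mathbf{c}(X,Y,Z)$.

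\medskip

\noindent\textbf{Poles.} By (\ref{z-series}) and (\ref{S-series}), near a pole
$$
P=\bigg(\sum_{r=0}^{\nu-1}\frac{\nu}{r-\nu}x_rw^{r-\nu}+v\log w-x_{\nu}\bigg)+\sum_{\alpha\geq0}\frac{\nu}{\nu+\alpha}S_{\alpha}w^{\alpha}.
$$
Holding $\lambda$ fixed means holding $w$ fixed, and the expression in brackets is then linear in $t$. Therefore
$$
H=\sum_{\alpha\geq0}\frac{\nu}{\nu+\alpha}(XYS_{\alpha})w^{\alpha},\quad\quad
(Z\lambda)\,dz=-(D_Zz)\,d\lambda=\nu\sum_{r\geq0}(Zx_r)w^{r-\nu-1}dw.
$$
The $Zx_r$ with $r\leq\nu$ are constants. So the residues of $f\,dz$ at the poles add up to $XY$ applied to the double sum in (\ref{h}).

\medskip

\noindent\textbf{Boundary.} Up to linear functions of $t$,
$$
P(z+1)-P(z)=u-\lambda,\quad\quad P(z+\tau)-P(z)=\widehat{u}-\tau\lambda.
$$
Both translations preserve $\lambda$ and $t$, so they commute with $D_X$ and $D_Y$. As $u$ and $\tau$ are coordinates, we obtain
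$$
H(z+1)=H(z),\quad\quad H(z+\tau)=H(z)+XY\widehat{u}.
$$
Differentiating $\lambda(z+1)=\lambda(z+\tau)=\lambda(z)$ along $Z$ shows that $Z\lambda$ has period $1$ and that $(Z\lambda)(z+\tau)=(Z\lambda)(z)-(Z\tau)\lambda'(z)$. Hence $f$ has period $1$, and
$$
f(z+\tau)-f(z)=(XY\widehat{u})\big(Z\lambda-(Z\tau)\lambda'\big)-(Z\tau)H\lambda'.
$$
The integral of the first term over $a$ is $(XY\widehat{u})Zu$. For the second, $XYS$ has period $1$, so (\ref{H}) and an integration by parts give
$$
-\int_aH\lambda'\,dz=\int_a\big(\lambda\,XY\lambda+(X\lambda)(Y\lambda)\big)dz=\frac12XY\int_a\lambda^2dz.
$$
The right side of (\ref{residue}) is thus $-2\ii\pi$ times $XY$ applied to the first two terms of (\ref{h}). Altogether, (\ref{residue}) says that $-\mathbf{c}(X,Y,Z)+XYh_Z=0$.
\fd

\begin{Prop}\label{Euler} The coordinates (\ref{t}) are flat for $\eta$, and the function $F$ in (\ref{short}) is a prepotential.
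\end{Prop}
\emph{Proof:} Taking $Z=e=\partial_u$ in Proposition \ref{key} gives $\eta(X,Y)=XY\widehat{u}/(2\ii\pi)$. This is constant, because $\widehat{u}$ is a quadratic polynomial in $t$ by (\ref{u-hat}).

By (\ref{weights}), $E=\sum_ld_lt^l\partial_l$ with constant $d_l$, where $\partial_l=\partial/\partial t^l$. Substituting $E$ for $Z$ in the right side of (\ref{h}) gives $2F$, again by (\ref{weights}). In other words, $2F=\sum_ld_lt^lh_l$ with $h_l=h_{\partial_l}$. By Proposition \ref{key} and the symmetry of $\mathbf{c}$, we have $\partial_q\partial_rh_l=\mathbf{c}_{qrl}=\partial_q\partial_lh_r$, and so $\partial_p\partial_q\partial_rh_l=\partial_l\mathbf{c}_{pqr}$. The Leibniz rule now yields
$$
2\,\partial_p\partial_q\partial_rF=E\mathbf{c}_{pqr}+(d_p+d_q+d_r)\mathbf{c}_{pqr}=({\rm Lie}_E\,\mathbf{c})_{pqr}=2\mathbf{c}_{pqr}.
$$
\fd

\medskip

To state the theorem, we give a name to the coefficients in (\ref{short}) and add one abbreviation to (\ref{AB}):
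$$
\rho_{\alpha}(i)=\frac{\nu_i(\nu_i-\alpha)}{\nu_i+\alpha}x_{\nu_i-\alpha}(i),\quad\quad C=\sum_{i=0}^m\sum_{\alpha=1}^{n_i}\rho_{\alpha}(i)x_{\alpha}(i).
$$

\begin{Thm}[\cite{Rejeb24}, Theorem 4.1]\label{Main} Let $m,n_0,\dots,n_m\geq0$ with $\sum_j(n_j+1)\geq2$. In the flat coordinates (\ref{t}), the prepotential of the Frobenius structure induced by $\phi=dz$ on $\mathcal{H}_1(n_0,\dots,n_m)$ is
\begin{equation}\label{main}
\begin{split}
\mathbf{F}_{\phi}&=\frac{u^2}{4\ii\pi}\tau+uA+\frac u2(B+C)+\frac12G_2(A+B)(A+C)\\
&+\frac12\sum_{\substack{i,j=0\\ i\neq j}}^m\nu_iv_j\sum_{k=1}^{\nu_i}\frac{1}{k!}\B_{\nu_i,k}(i)\,\K^{(k-1)}(s^i-s^j)\\
&-\frac12\sum_{\substack{i,j=0\\ i\neq j}}^m\sum_{\alpha=1}^{n_i}\rho_{\alpha}(i)\,\nu_j\sum_{k=1}^{\nu_j}\frac{(-1)^k}{k!}\B_{\nu_j,k}(j)\,\mathbf{L}_{i,\alpha}\big[\K^{(k-1)}\big](s^i-s^j)\\
&+\frac12\sum_{i=0}^m\sum_{\alpha=1}^{n_i}\rho_{\alpha}(i)\sum_{k=1}^{\nu_i}\frac{\nu_i}{k}\B_{\nu_i,k}(i)\bigg\{\R_{\alpha+k-1,k}(i)
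+(-1)^k\sum_{\substack{1\leq\ell\leq\alpha\\ k+\ell\geq5}}\binom{k+\ell-1}{\ell}\B_{\alpha,\ell}(i)\frac{G_{k+\ell-1}}{k+\ell-1}\bigg\}\\
&+\frac12\sum_{i=0}^mv_i\bigg\{v_i\log x_1(i)+\sum_{\alpha=1}^{n_i}(\nu_i-\alpha)x_{\nu_i-\alpha}(i)\R_{\alpha,1}(i)
-\sum_{\ell=4}^{n_i}\frac{\nu_i}{\ell(\ell+1)}\B_{\nu_i,\ell+1}(i)G_{\ell}\bigg\}\\
&+\log(-1)\,v_0^2+\frac{\log(-1)}{4}\sum_{\substack{i,j=1\\ i\neq j}}^mv_iv_j-\frac34\sum_{i=0}^m\frac{v_i^2}{\nu_i}.
\end{split}
\end{equation}
Here $\nu_j=n_j+1$, $v_j=\nu_jx_{\nu_j}(j)$, $v_0=-(v_1+\dots+v_m)$ and $s^0=0$. The quantities $x_{\nu_i+\beta}(i)$, $1\leq\beta\leq n_i$, which enter the fourth line are given by (\ref{x-rec}). Any branches of the logarithms may be used.
\end{Thm}
\emph{Proof:} Insert Proposition \ref{coefficients} into the prepotential (\ref{short}), noting that $\rho_0(i)=v_i$. The term $u\widehat{u}/(4\ii\pi)$ and the terms $\kappa s^i$, $\kappa x_{\alpha}(i)$ give
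$$
\frac{u^2}{4\ii\pi}\tau+\frac u2(A+B)+\frac{\kappa}{2}(A+C).
$$
This is the first line of (\ref{main}), since $\kappa=u+G_2(A+B)$. The rest of (\ref{S-alpha}) gives the third and fourth lines. The rest of (\ref{S-zero}) gives the second line, after exchanging the names of $i$ and $j$, and the fifth line. Finally, the last line and the effect of any change of branches are quadratic forms in the $v_j$ with constant coefficients, so they do not affect third derivatives.
\fd

\begin{Remark}\rm
To obtain the formula as it is displayed in \cite{Rejeb24}, split each sum over $i\neq j$ in the second and third lines into its parts $i,j\geq1$; $j=0$; and $i=0$. Then write $(A+B)(A+C)=A^2+A(B+C)+BC$ and
$$
B+C=\sum_{i=0}^m\sum_{\alpha=1}^{n_i}\frac{(\nu_i-\alpha)(2\nu_i+\alpha)}{\nu_i+\alpha}x_{\alpha}(i)x_{\nu_i-\alpha}(i).
$$
\end{Remark}

\begin{Remark}\rm
The product $\circ$ is associative with unit $\partial_u$, so $\mathbf{F}_{\phi}$ solves (\ref{WDVV}) with $t^1=u$. By (\ref{weights}), all terms of (\ref{main}) have degree two with respect to $E$, except those containing $\log x_1(i)$. Hence $E\mathbf{F}_{\phi}=2\mathbf{F}_{\phi}+\frac12\sum_{i=0}^mv_i^2/\nu_i$. Thus $\mathbf{F}_{\phi}$ is quasi-homogeneous of degree two in Dubrovin's sense, that is, modulo quadratic terms.
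\end{Remark}

\subsection{Some special cases}
\noindent$\bullet$ \textbf{The space $\mathcal{H}_1(0,\dots,0)$.} All sums over $\alpha$ in (\ref{main}) are empty and $x_1(i)=v_i$. Modulo quadratic terms we find the solution of \cite{Rejeb23}:
$$
\mathbf{F}_{\phi}=\frac{u^2}{4\ii\pi}\tau+uA+\frac12G_2A^2+\frac12\sum_{\substack{i,j=0\\ i\neq j}}^mv_iv_j\K(s^i-s^j)+\frac12\sum_{i=0}^mv_i^2\log v_i.
$$

\noindent$\bullet$ \textbf{The space $\mathcal{H}_1(n)$.} Here $v_0=A=0$, and it is quicker to use (\ref{short}) with (\ref{S-series}):
$$
\mathbf{F}_{\phi}=\frac{u^2}{4\ii\pi}\tau+\frac u2B+\frac{n+1}{2}\sum_{\alpha=1}^n\frac{n+1-\alpha}{\alpha}x_{n+1-\alpha}x_{n+1+\alpha}.
$$
For $n=1$, (\ref{x-rec}) gives $x_3=\kappa x_1/2$, and we recover Dubrovin's solution $\frac{u^2}{4\ii\pi}\tau+ux_1^2+\frac12x_1^4G_2$. For $n=2$ it gives
$$
x_4=\frac{\kappa x_1}{3}-\frac{x_2^3}{3x_1^2},\quad\quad x_5=\frac{2\kappa x_2}{3}+\frac{x_2^4}{3x_1^3}-x_1^5G_4,\quad\quad \kappa=u+3x_1x_2G_2.
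$$
In agreement with \cite{Rejeb24}, this leads to
$$
\mathbf{F}_{\phi}=\frac{u^2}{4\ii\pi}\tau+3ux_1x_2-\frac34\frac{x_2^4}{x_1^2}+\frac92x_1^2x_2^2G_2-\frac34x_1^6G_4.
$$

\end{document}
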